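# Sel'kov Cells Coupled by a Well-Mixed Bulk: Global Quorum Sensing Thresholds and Synchronous Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ODE system derived by Iyaniwura and Ward for identical Sel'kov cells that communicate through a well-mixed bulk medium. Their linear analysis and numerical continuation indicate that increasing the cell density first triggers and then quenches synchronous oscillations. We prove that the linear thresholds are exact global thresholds. At their parameter values, and at every density, the steady state attracts all synchronous solutions if and only if the density lies outside one open interval. Inside this interval, every synchronous solution off a single curve tends to a periodic orbit, and one such orbit is stable for any number of cells. For arbitrary parameters, the same alternative between global stability and periodicity holds above an explicit density. When the efflux rate exceeds an explicit constant, it holds at all densities, for any number of cells and for initial data that need not be synchronous. The main tool is an inequality that bounds the fluctuations of the autocatalytic gain by the drop in its mean.

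## 1. Introduction

Suspensions of yeast cells and of catalytic particles can switch between rest and collective oscillation as their density changes (cf. [1], [2]). The individual units interact only through a chemical that they exchange with their surroundings, and the phenomenon is called dynamical quorum sensing. A basic question is whether density alone decides the outcome, or whether a stable rest state can coexist with sustained oscillations.

Building on the cell-bulk model of Gou and Ward [3], Iyaniwura and Ward [4] derived a globally coupled ODE system in the limit of large bulk diffusivity. For $m$ identical cells with Sel'kov kinetics it is

$$
\begin{aligned}
U'&=-\frac U\tau-\frac\rho m\sum_{j=1}^m(k_1U-k_2v_j),\\
v_j'&=(\alpha+v_j^2)w_j-v_j+k_1U-k_2v_j,\\
w_j'&=\epsilon_0\big[\mu-(\alpha+v_j^2)w_j\big].
\end{aligned}\tag{1.1}
$$

Here $U$ is the bulk concentration, $\rho$ is the cell density, and $k_1,k_2$ are the influx and efflux rates. All parameters are positive and all concentrations are nonnegative. The benchmark values in [4] are

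$$
\alpha=0.9,\quad \mu=2,\quad \epsilon_0=0.15,\quad \tau=0.5,\quad k_1=3.2\pi,\quad k_2=0.8\pi. \tag{1.2}
$$

In §4.1 of [4] the cells are taken to be synchronous. The steady state is shown to be linearly stable at large $\rho$ whenever an isolated cell is. For (1.2), Hopf points are located numerically at $\rho\approx0.8010$ and $2.6750$, and are joined by a computed branch of periodic solutions.

Later work treats finite diffusivity and memory effects by asymptotics, linear stability analysis and simulation (cf. [5], [6]). General synchronization criteria for coupling through a medium are given in [7] and [8]. Limit cycles of a single planar Sel'kov cell are studied in [9] and [10]. To our knowledge, no earlier result determines the global dynamics of (1.1) up to its Hopf thresholds.

Our goal is to determine these dynamics. We use the Poincaré–Bendixson theory of competitive systems [11], [12] and the methods of Li and Muldowney [13], [14]. In particular, the idea of excluding periodic orbits by showing that all of them would be stable is used in [13]. The new ingredients are a linear change of variables that makes the synchronous system competitive, a variance inequality, and a bound on Floquet exponents that remains sharp at the Hopf points.

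In §2 we rescale the model and state the main result. In §3 we derive the variance inequality. In §4 we use it to obtain criteria for global stability, periodicity and synchronization, and in §5 we verify these criteria. Open questions are discussed in §6. The numerical constants in our proofs are values of explicit elementary expressions, and no simulation is used.

## 2. The well-mixed model: Rescaling and the main result

### 2.1 Rescaling and the steady state

We set $x_j=\sqrt{\epsilon_0}\,v_j$, $y_j=w_j/\sqrt{\epsilon_0}$, $s=\sqrt{\epsilon_0}\,k_1U$, and

$$
a=\epsilon_0\alpha,\quad b=\sqrt{\epsilon_0}\,\mu,\quad K=1+k_2,\quad \gamma=\frac1\tau+\rho k_1,\quad c=\frac{\rho k_1k_2}{\gamma},\quad \ell=K-c=1+\frac{k_2}{\tau\gamma}.
$$

As $\rho$ increases from $0$ to $\infty$, $\ell$ decreases from $K$ to $1$. With $g(x)=a+x^2$, system (1.1) becomes

$$
x_j'=g(x_j)y_j-Kx_j+s,\qquad y_j'=b-g(x_j)y_j,\qquad s'=\gamma\Big(\frac cm\sum_jx_j-s\Big). \tag{2.1}
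$$

Synchronous solutions satisfy

$$
x'=gy-Kx+s,\qquad y'=b-gy,\qquad s'=\gamma(cx-s). \tag{2.2}
$$

We call $A=2xy$ the autocatalytic gain. A star denotes a value at the unique steady state $E$, where $x_*=b/\ell$, $y_*=b/g_*$ and $s_*=cx_*$. Put $u_*=K+g_*-A_*$. The Jacobian of (2.2) at $E$ has characteristic polynomial $\lambda^3+p_1\lambda^2+p_2\lambda+p_3$, with

$$
p_1=\gamma+u_*,\qquad p_2=\gamma(u_*-c)+Kg_*,\qquad p_3=\gamma\ell g_* .
$$

In every case below $p_1>0$. Then $p_1p_2-p_3=p_1\Theta_*$, where

$$
\Theta_*=\Theta(u_*,g_*),\qquad \Theta(u,g)=\gamma(u-c)+gc+\frac{g\ell u}{\gamma+u}. \tag{2.3}
$$

Thus $E$ is linearly stable for (2.2) exactly when $\Theta_*>0$.

### 2.2 The main result

We say that the system has the **global alternative** if both of the following hold.

- If $\Theta_*\ge0$, then $E$ is globally asymptotically stable.
- If $\Theta_*<0$, then the stable manifold of $E$ has codimension two, and every solution off it tends to a nonconstant periodic orbit. There are finitely many periodic orbits, and at least one is orbitally asymptotically stable.

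Define

$$
A_0=\frac b{\sqrt a},\qquad Z=\frac ba+b(1+\tau),\qquad \Gamma=\max\{2(a+Z^2),\,4(1+A_0^2)\},\qquad K_s=2a+\frac12\Big(A_0+\frac{b^2}{a^2}\Big).
$$

Note that $A_*\le A_0$ and $K_s\ge2A_0$. Also, $x_*\ge\sqrt a$ exactly when $\ell\le A_0$.

**Theorem 1.**

**(a)** *For arbitrary parameters, (2.2) has the global alternative whenever $\rho k_1\ge K(1+\Gamma/k_2)$.*

**(b)** *For the values (1.2), system (2.2) has the global alternative for every $\rho>0$. There are $\rho_1\in(0.78,0.83)$ and $\rho_2\in(2.57,2.75)$ such that $\Theta_*<0$ exactly for $\rho_1<\rho<\rho_2$. Both Hopf bifurcations are supercritical. Each orbitally asymptotically stable periodic orbit of (2.2) is also orbitally asymptotically stable for (2.1), for every $m$.*

**(c)** *If $K>K_s$, then in every solution of (2.1), for all $m$ and $\rho$, the differences between cells decay exponentially. If $k_2\ge\max\{2K_s,\tau A_0\Gamma\}$, then the full system (2.1) has the global alternative for all $m$ and $\rho$, and its periodic orbits are synchronous.*

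Part (a) upgrades the linear quenching result of [4] to global quenching of synchronous solutions. For the kinetics and the value of $\tau$ in (1.2), the two conditions in (c) hold for $k_2\ge16.8$ and $k_2\ge101$, respectively.

### 2.3 Trapping regions

Let $X=x+s/\gamma$ and $z=X+y$. Along (2.2),

$$
X'=gy-\ell x,\qquad z'=b-\ell x,\qquad (s-Kx)'=-(\gamma+K)(s-Kx)-\gamma\ell x-Kgy. \tag{2.4}
$$

These identities also hold for (2.1) if $x$, $y$ and $gy$ denote means over the cells.

Since $y_j'\le b-ay_j$, both $y_j$ and $s-Kx$ are ultimately bounded above. A large value of $z$ then forces $z'<0$. Hence all solutions are bounded, and (2.2) has a compact global attractor $\mathcal M$, which lies in the open octant. Moreover, $y_j\le b/a$ eventually. Otherwise we would have $x_j'\ge b-Kx_j$ and $y_j'\le-x_j^2y_j$ for all time, which is impossible.

A *trap* is an open, convex, forward invariant subset $\mathcal P$ of the open octant that contains $\mathcal M$. Suppose that $W$ is affine and $W'<0$ on $\mathcal P\cap\{W\ge0\}$. Then $\mathcal P\cap\{W<0\}$ is again a trap, because $W'=0$ at a point where $W|_{\mathcal M}$ is maximal. We call this operation a *cut*. Three successive cuts of the octant give the bounded trap

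$$
\mathcal P_0=\{\,y<b/a,\ \ s<Kx,\ \ z<Z\,\}.
$$

For the last cut, note that $K/\gamma\le\tau\ell$, so that $z\ge Z$ implies $x>b(1+\tau)/(1+\tau\ell)\ge x_*$.

## 3. Time averages and the variance inequality

In this section, $\langle\cdot\rangle$ denotes the average over any invariant probability measure of (2.2), such as the time average on a periodic orbit. Time derivatives of functions of the state have zero average. Hence $\langle x\rangle=x_*$ and $\langle g\rangle=g_*+V$, where $V=\langle(x-x_*)^2\rangle$. We also have

$$
(2y^2)'=4by-4ay^2-A^2\le A_0^2-A^2, \tag{3.1}
$$

so that $\langle A^2\rangle\le A_0^2$.

**Lemma 2.** *Let $\ell\le A_0$, and put $\Delta=A_*-\langle A\rangle$ and $H=\ell g_*/a$. Then $H\le1+A_0^2$ and*

$$
\langle(A-A_*)^2\rangle\le H\Delta. \tag{3.2}
$$

*Proof.* The first claim follows from $H=\ell+A_0^2/\ell$ and $1\le\ell\le A_0$.

Write $gy=x'+\ell x+q$, where $q=cx-s=s'/\gamma$. Let $\Psi$ be continuous and nonincreasing. Since $\langle q\Psi(s/c)\rangle=0$,

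$$
\langle q\Psi(x)\rangle=c\,\big\langle(x-s/c)\big(\Psi(x)-\Psi(s/c)\big)\big\rangle\le0.
$$

This is the monotonicity argument behind the multipliers of [15]. It gives $\langle gy\Psi(x)\rangle\le\ell\langle x\Psi(x)\rangle$.

Now choose

$$
\Psi_0(x)=\frac{(x_*^2-a)x+2ax_*}{g(x)},\qquad \Psi(x)=\sup_{r\ge x}\Psi_0(r).
$$

We have $\Psi_0\ge0$ and $x\Psi_0=x_*^2-a(x-x_*)^2/g$. Therefore $x\Psi\le x_*^2$, and so $\langle gy\Psi_0\rangle\le\ell x_*^2$. Equality holds at $E$, and subtracting this equality gives

$$
4ax_*(\langle y\rangle-y_*)\le(x_*^2-a)\Delta.
$$

By (3.1) and the concavity of $4by-4ay^2$,

$$
\langle A^2\rangle\le A_*^2+4y_*(x_*^2-a)(\langle y\rangle-y_*).
$$

Combining the last two inequalities,

$$
\langle(A-A_*)^2\rangle\le\Big[4x_*y_*+\frac{y_*(x_*^2-a)^2}{ax_*}\Big]\Delta=\frac{y_*g_*^2}{ax_*}\,\Delta=H\Delta.\qquad\square
$$

Next, let $\lambda_-(A)<\lambda_+(A)$ be the eigenvalues of $\begin{pmatrix}A-K&\sqrt{\gamma c}\\ \sqrt{\gamma c}&-\gamma\end{pmatrix}$. Then $-\lambda_-\ge\max(\gamma,K-A)$, and $\lambda_+$ is the unique root above $-\gamma$ of

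$$
A-\ell=\lambda\Big(1+\frac c{\gamma+\lambda}\Big). \tag{3.3}
$$

**Lemma 3.**

1. *If $\ell\le A_0$ and $H\le4\gamma$, then $\langle\lambda_+\rangle\le\lambda_+(A_*)$.*
2. *If $\ell\ge A_0$ and $A_0\le2\gamma$, then $\langle\lambda_+\rangle\le0$.*
3. *In all cases, $\langle\lambda_+\rangle\le A_0^2/(4\ell)$.*

*Proof.* Fix $A_1$, and put $L=\gamma+\lambda_+(A_1)$, $n=\gamma c/L$ and $D=\lambda_+(A)-\lambda_+(A_1)>-L$. By (3.3), $A-A_1=D+nD/(L+D)$. Hence

$$
\Big(1+\frac nL\Big)D-(A-A_1)=\frac{nD^2}{L(L+D)}\le\frac{(A-A_1)^2}{4L}. \tag{3.4}
$$

For part 1, take $A_1=A_*$. Since $A_*\ge\ell$, we have $L\ge\gamma$. Now average (3.4) and use (3.2).

For part 2, note that $\lambda_+$ increases with $c$ at fixed $K$ and $\gamma$. We may therefore replace $c$ in the matrix by $K-A_0\ge c$, which makes $\lambda_+(A_0)=0$. Average (3.4) with $A_1=A_0$, and use $\langle(A-A_0)^2\rangle\le2A_0(A_0-\langle A\rangle)$.

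Part 3 follows from $\lambda_+\le\max(A-\ell,0)\le A^2/(4\ell)$. $\square$

## 4. Global stability, periodic solutions and synchronization

In this section we derive one criterion that is sharp at the Hopf points, and a second that applies at lower densities. We denote variations of $(x,y,s)$ by $(\xi,\eta,\sigma)$.

### 4.1 Floquet exponents and the Hopf threshold

**Proposition 4.** *Let $\ell\le A_0$. Suppose that $x<x_+$ on a bounded trap $\mathcal P$, where*

$$
K(a+x_+^2)\le\gamma c,\qquad H+\Big(1+\frac\ell\gamma\Big)^2(x_++x_*)^2<4(\gamma-\ell). \tag{4.1}
$$

*Then (2.2) has the global alternative. If $\Theta_*=0$, the first Lyapunov coefficient at $E$ is negative.*

*Proof.* By (4.1), $g<\gamma$ on $\mathcal P$ and $\ell<\gamma$. Since $A_*<2\ell$, we also have $p_1>0$.

*Step 1: competitive structure.* Let $B=A-K-g$ and $\zeta=\xi+\eta+\sigma/\gamma$. In the variables $P=-\xi$, $Q=-\zeta$ and $R=\sigma+\gamma c\zeta/\ell$, the variational equation is

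$$
P'=BP-\frac{\gamma c-Kg}{\ell}Q-\Big(1-\frac g\gamma\Big)R,\qquad Q'=-\ell P,\qquad R'=-\gamma R-\frac{\gamma^2c}{\ell}Q. \tag{4.2}
$$

The change of variables is constant and linear, and all displayed off-diagonal coefficients are negative on $\mathcal P$. Thus (2.2) is an analytic, irreducible competitive system on the convex set $\mathcal P$. It has a compact absorbing set and a unique equilibrium, at which the Jacobian determinant is negative. For such three-dimensional systems the following results are known.

- An $\omega$-limit set that does not contain $E$ is a periodic orbit [11, Thm. 3.4.1].
- If $E$ is hyperbolic, with a one-dimensional stable manifold tangent to a positive vector, then every orbit off that manifold tends to a periodic orbit [11, Thm. 3.4.2].
- If $E$ is unstable, there are finitely many periodic orbits, and at least one is orbitally asymptotically stable [12, Thm. 1.2].

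If $\Theta_*<0$, two eigenvalues at $E$ have positive real part and the third is negative. The third has a positive eigenvector by the Perron–Frobenius theorem. This settles the case $\Theta_*<0$.

*Step 2: a bound on Floquet exponents.* Consider a nonconstant periodic orbit, so that $V>0$. Its backward monodromy matrix is positive. Hence (4.2) has a Floquet solution with $P,Q,R>0$, and for this solution $\sigma=R+\gamma cQ/\ell>0$. The periodic functions

$$
u=\gamma cP/\sigma>0,\qquad \chi=\gamma cQ/\sigma\in(0,\ell)
$$

satisfy $\sigma'/\sigma=-\gamma-u$ and

$$
u'=u(B+\gamma+u)-\gamma c+g(c+\chi),\qquad \chi'=(\gamma+u)\chi-\ell u. \tag{4.3}
$$

Write $\bar u=\langle u\rangle$. The trace of (4.2) is $B-\gamma$, so the Floquet exponents are $0$, $-\gamma-\bar u$ and

$$
\Lambda=\langle B\rangle+\bar u=\bar u-u_*-V-\Delta. \tag{4.4}
$$

Let $\operatorname{sd}$ denote standard deviation, and put $S=\operatorname{sd}u$. The function $\omega=\chi/(\ell-\chi)>0$ obeys $(\log(1+\omega))'=\gamma\omega-u$. Averaging this equation, and then its product with $\omega-\langle\omega\rangle$, gives

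$$
\langle\omega\rangle=\bar u/\gamma,\qquad \gamma\operatorname{Var}\omega=\operatorname{Cov}(u,\omega).
$$

In particular, $\operatorname{sd}\omega\le S/\gamma$. The map $\omega\mapsto\chi=\ell\omega/(1+\omega)$ is $\ell$-Lipschitz and has second derivative at least $-2\ell$. Therefore

$$
\operatorname{sd}\chi\le\frac{\ell S}\gamma,\qquad \langle\chi\rangle\ge\frac{\ell\bar u}{\gamma+\bar u}-\frac{\ell S^2}{\gamma^2}.
$$

The average of the first equation in (4.3) is

$$
0=\bar u(\gamma+\Lambda)+\operatorname{Cov}(u,B)+S^2-\gamma c+\langle g\rangle(c+\langle\chi\rangle)+\operatorname{Cov}(g,\chi).
$$

Using $\langle g\rangle<\gamma$ and then maximizing over $S$, we obtain

$$
\begin{aligned}
\bar u\Lambda+\Theta(\bar u,\langle g\rangle)&\le S\Big(\operatorname{sd}B+\frac\ell\gamma\operatorname{sd}g\Big)-\Big(1-\frac\ell\gamma\Big)S^2\\
&\le\frac{\big[\operatorname{sd}A+(1+\ell/\gamma)\operatorname{sd}g\big]^2}{4(1-\ell/\gamma)}.
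\end{aligned}
$$

Now $\operatorname{sd}A\le\sqrt{H\Delta}$ by Lemma 2, and $\operatorname{sd}g\le(x_++x_*)\sqrt V$. By the Cauchy–Schwarz inequality and (4.1), the right side is at most $(\gamma-\vartheta)(V+\Delta)$. Here $\vartheta>0$ does not depend on the orbit.

The function $\Theta$ increases with $g$ for $u>0$, and $\partial_u\Theta\ge\gamma$ for $u>-\gamma$. Together with (4.4), this gives

$$
\bar u\Lambda+\Theta(u_*+\Lambda,g_*)\le-\vartheta V\qquad\text{whenever }\Lambda>-p_1. \tag{4.5}
$$

Consequently, if $\Theta_*\ge0$, every periodic orbit has $\Lambda<0$ and is orbitally asymptotically stable.

*Step 3: the Hopf point.* Suppose that $\Theta_*=0$. Since $\Theta(0,g_*)<0<\Theta(c,g_*)$, we have $0<u_*<c$. Varying $\gamma$ with $a,b,K,c$ fixed is then a transversal unfolding, because

$$
\partial_\gamma\Theta_*=u_*-c-g_*\ell u_*/p_1^2<0.
$$

The Hopf theorem [16] gives periodic orbits of small amplitude $\varepsilon$ in this unfolding. With $l_1$ the suitably normalized first Lyapunov coefficient, their nontrivial critical exponent is $\Lambda=2l_1\varepsilon^2+O(\varepsilon^3)$. At the corresponding parameter value, the critical eigenvalues at $E$ have real part $-l_1\varepsilon^2+O(\varepsilon^3)$.

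These orbits are close to $E$, so (4.5) applies to them with a uniform $\vartheta$. The critical eigenvector has $\xi\ne0$, so $V$ is bounded below by a positive multiple of $\varepsilon^2$. If $l_1\ge0$, the left side of (4.5) would be at least $-O(\varepsilon^3)$, which is a contradiction. Hence $l_1<0$, and $E$ is asymptotically stable.

*Step 4: conclusion.* If $\Theta_*\ge0$, then $E$ and all periodic orbits are asymptotically stable. Their basins are open and disjoint, and by Step 1 they cover the connected set $\mathcal P$. Hence the basin of $E$ is the only one. $\square$

### 4.2 Lower densities and synchronization

At low density the first condition in (4.1) fails, and we use a weighted norm instead. Put

$$
\psi=\frac xg,\qquad \hat\psi(x)=\psi\big(\max(x,\sqrt a)\big),\qquad \varpi=\frac1{2y\hat\psi},
$$

$$
G=\frac12\Big(g+\frac by\Big),\qquad T=\frac12(\log\hat\psi)',\qquad \delta=\max(\sqrt a-x,0)^2,\qquad \beta=\frac{A_0}{2K}.
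$$

The weight $\varpi$ is $C^1$. In the coordinates $(\xi,\sqrt\varpi\,\eta,\sigma/\sqrt{\gamma c})$, the variational matrix has symmetric part

$$
\mathsf S=\begin{pmatrix}A-K&e&\sqrt{\gamma c}\\ e&-G-T&0\\ \sqrt{\gamma c}&0&-\gamma\end{pmatrix},\qquad e=\frac{g-\varpi A}{2\sqrt\varpi}=\frac\delta{2\sqrt\varpi}.
$$

Assume $y\le b/a$, so that $G\ge a\ge\delta$. If $x>\sqrt a$, then $e=0$, and

$$
T=\frac{a-x^2}{2g}\cdot\frac{x'}x\le\frac K2
$$

because $x'\ge-Kx$. If $x\le\sqrt a$, then $T=0$ and $e^2=\delta^2y/(4\sqrt a)\le\delta A_0/4$. In both cases $e^2\le(K/2-T)\beta\delta$. The upper left $2\times2$ block $\mathsf S_2$ of $\mathsf S$ therefore satisfies

$$
\operatorname{diag}\big(A-K-\beta\delta,\,-G-\tfrac K2\big)\le\mathsf S_2\le\operatorname{diag}\big(A-\tfrac K2,\,-G+\beta\delta\big)-T\,I. \tag{4.6}
$$

**Proposition 5.** *Define*

$$
\Xi=\min\{G-\beta\delta,\ \max(\gamma,K-A)-K/2\}.
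$$

*If $\langle\lambda_+\rangle<\langle\Xi\rangle$ for every invariant probability measure, then $\Theta_*>0$ and $E$ is globally asymptotically stable for (2.2). This is the case whenever $\ell\ge A_0$ and $\gamma>K/2$.*

*Proof.* By (4.6), the least eigenvalue of $\mathsf S$ is at least $\min(\lambda_--\beta\delta,\,-G-K/2)$. Subtracting this from the trace shows that the sum $\Sigma$ of the two largest eigenvalues satisfies

$$
\Sigma\le\lambda_+-T-\Xi.
$$

Since $\langle T\rangle=0$, we have $\langle\Sigma\rangle<0$ for every invariant measure.

Take a compact, forward invariant neighborhood of $\mathcal M$ in $\mathcal P_0$. Limits of long-time empirical measures in it are invariant. Hence $\limsup_{t\to\infty}\sup\,t^{-1}\int_0^t\Sigma<0$, where the supremum is over initial data in this neighborhood.

The quantity $\Sigma$ is the Euclidean logarithmic norm of the second compound equation in our weighted coordinates. By [14, Thm. 3.5], such a negative average on a compact absorbing set in a simply connected domain makes the unique equilibrium globally asymptotically stable.

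At $E$, the two largest real parts of the eigenvalues have negative sum, and the determinant is negative. This gives $\Theta_*>0$.

Finally, suppose that $A_0\le\ell$ and $K<2\gamma$. Then $\beta<1/2$ and $\Xi\ge\min(a/2,\gamma-K/2)>0$, while $\langle\lambda_+\rangle\le0$ by Lemma 3. $\square$

For synchronization we follow the strategy of [8], and show that a single cell is contracting under the common input $s(t)$. Let $K>K_s$. The inequality $\max(A-n,0)\le A^2/(4n)$, with $n=K/2-a(1-\beta)$, gives

$$
\min\{G-\beta\delta,\,K/2-A\}\ge a(1-\beta)-\frac{A^2}{2K-4a}. \tag{4.7}
$$

When $A^2$ is replaced by $A_0^2$, the right side is at least

$$
\nu=a\Big[1-\frac{A_0+b^2/a^2}{2K-4a}\Big]>0.
$$

**Proposition 6.** *If $K>K_s$, then in every solution of (2.1) the difference between any two cells is $O(e^{-\nu t})$.*

*Proof.* Each cell solves the first two equations of (2.2) with the same bounded input $s(t)\ge0$. Start at a time when $0<y_j\le b/a$ for all $j$, and join two cells by a segment.

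Since $(x+y)'=b+s-Kx$, the solutions issuing from this segment stay in a compact subset of $\{x\ge0,\ 0<y\le b/a\}$. On this set $\varpi^{\pm1}$ and $\log\hat\psi$ are bounded.

By (4.6), (4.7) and (3.1), the weighted norm of a variation has logarithmic derivative at most

$$
-\nu-T-\frac{(2y^2)'}{2K-4a}.
$$

The last two terms have bounded time integrals. Integrating along the segment proves the claim. $\square$

## 5. Quorum sensing thresholds: Proof of Theorem 1

### 5.1 High density

Under the hypothesis of (a), we have $\gamma>\max(K,\Gamma)$ and $\gamma c>K\Gamma$. If $\ell\ge A_0$, Proposition 5 applies.

If $\ell\le A_0$, we use Proposition 4 with $\mathcal P=\mathcal P_0$ and $x_+=Z$. The first condition in (4.1) is immediate. The bound $\gamma\ge\Gamma$ gives

$$
H\le\gamma/4,\qquad \ell\le\gamma/8,\qquad (Z+x_*)^2\le2\gamma.
$$

The left side of the second condition is thus below $2.8\gamma$, and its right side is at least $3.5\gamma$. This proves (a).

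### 5.2 The benchmark parameters

For (1.2) we have $a=0.135$, $b^2=0.6$, $K\approx3.5133$ and $A_0\approx2.1082$. With $r=\ell-1$ and $k=1.6\pi$,

$$
\gamma=\frac kr,\qquad \rho=\frac1{2r}-\frac5{8\pi}.
$$

Put $p=0.225\,\ell^2$ and $F=(A_*-\ell)/g_*$. Then $A_*=2\ell/(1+p)$ and

$$
F=\frac{\ell^3(1-p)}{0.6(1+p)^2},\qquad \frac{dF}{d\ell}=\frac{\ell^2(3-6p-p^2)}{0.6(1+p)^3},\qquad \frac{d^2F}{d\ell^2}=\frac{10\ell(1-6p+p^2)}{(1+p)^4}.
$$

The concave function $6p-1-p^2-0.1(1+p)^4$ is positive at $p=0.225$ and at $p=1$. Hence $d^2F/d\ell^2\le-1$ for $1\le\ell\le A_0$. We now treat three ranges of $\ell$.

**The range $\ell\ge A_0$.** Since $\gamma>2>K/2$, Proposition 5 applies.

**The range $1.55\le\ell\le A_0$.** Here $\gamma_1=\gamma-K/2>2.7$ and $H<4\gamma$. Also $\Xi\ge\min(G,\gamma_1)-\delta$.

The function $h=b/y$ satisfies $h'=h(g-h)$. By concavity,

$$
\min(g,\gamma_1)\le\min(h,\gamma_1)+\big(\log\min(h,\gamma_1)\big)'\quad\text{a.e.}
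$$

Therefore $\langle\min(G,\gamma_1)\rangle\ge\langle\min(g,\gamma_1)\rangle$. Since $\delta=0$ wherever $g>2a$, it follows that

$$
\langle\Xi\rangle\ge\langle\min(g-\delta,\gamma_1)\rangle.
$$

The function $g-\delta$ is convex and nonnegative, with tangent $g_*+2x_*(x-x_*)$ at $x_*$. Step 1 of Appendix A gives $x<6.38$ on $\mathcal M$, so this tangent is below $9.9/\ell$ there. With $\theta=\min(1,\ell\gamma_1/9.9)$, the function $\min(g-\delta,\gamma_1)$ is at least $\theta$ times the tangent. Hence $\langle\Xi\rangle\ge\theta g_*$.

By Lemma 3 and Proposition 5, it suffices to show that $\lambda_+(A_*)<\theta g_*$. We have $g_*<0.385$. Moreover $c/(\gamma+0.385)\ge0.206$, since $r(k_2-r)-0.206(k+0.385r)$ is concave and positive at $r=0.55$ and $r=1.11$. By (3.3), it is therefore enough to prove

$$
F<1.206\,\theta.
$$

First, $F$ decreases on this range and $F(1.55)<1.202$. Second, the function $0.1218\,\ell\gamma_1-F$ is convex. At $\ell=1.7$ its value exceeds $0.07$ and its slope lies in $(-0.05,0)$, so it is positive on the whole range. These two facts give the required inequality.

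**The range $1<\ell\le1.55$.** Appendix A constructs a bounded trap on which $x<x_+$, where $K(a+x_+^2)=\gamma c$. We have

$$
\gamma>9.139,\qquad x_+^2<0.72\gamma,\qquad x_*^2<0.6,\qquad H<5.45.
$$

The left side of the second condition in (4.1) is thus less than

$$
5.45+1.37(1.44\gamma+1.2)<4\gamma-6.2\le4(\gamma-\ell).
$$

Proposition 4 applies, and the global alternative is now proved for all $\rho$.

**The two thresholds.** We have shown that $\Theta_*>0$ for $\ell\ge1.55$. On $[1,1.55]$ we write

$$
\Phi(\ell)=\frac{\Theta_*}{\gamma g_*}=1-F+\frac{r(k_2-r)}k+\frac{\ell r}k\,\phi(w),\qquad w=ru_*,\qquad \phi(w)=\frac w{k+w}.
$$

In this paragraph, primes on $u_*$, $w$ and $\Phi$ denote $d/d\ell$. The function $u_*=K+a+0.6/\ell^2-A_*$ is convex and decreasing, with $1.4<u_*<2.62$ and $u_*'>-2.24$. Hence $0<w'<2.62$ and $w''>-4.48$. Also $0<d\phi/dw\le1/k$ and $d^2\phi/dw^2\ge-2/k^2$. The second derivative of the last term of $\Phi$ is therefore at least

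$$
-\frac{1.55\cdot0.55}k\Big(\frac{2\cdot2.62^2}{k^2}+\frac{4.48}k\Big)>-0.25.
$$

It follows that $\Phi''>1-2/k-0.25>0$. Direct substitution gives:

| $\ell$ | 1.17 | 1.18 | 1.49 | 1.51 |
|---|---|---|---|---|
| $\Phi$, to four decimals | 0.0024 | −0.0036 | −0.0069 | 0.0075 |

Thus $\Phi$ has exactly two zeros. They are simple, and they give the stated intervals for $\rho_1$ and $\rho_2$. By Proposition 4, both Hopf bifurcations are supercritical.

**Stability for $m$ cells.** Along a synchronous orbit, the linearization of (2.1) splits into that of (2.2) and $m-1$ copies of

$$
\xi'=(A-K)\xi+g\eta,\qquad \eta'=-A\xi-g\eta. \tag{5.1}
$$

Solutions of (5.1) satisfy

$$
\Big[(\xi+\eta)^2+\frac{K\xi^2}g\Big]'=-\frac{2K\xi^2}g\,\mathcal D,\qquad \mathcal D=g+\frac{Ka+xs}g-xy. \tag{5.2}
$$

Periodic orbits occur only for $\ell<1.55$. There Appendix A gives $x+y<3.83$ and $s>1.6x-0.07$, so that

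$$
\mathcal D>(2x^2-3.83x+1.735)+\frac{0.258-0.07x}{g}.
$$

For $x\le1.2$, the two terms on the right exceed $-0.099$ and $0.11$, respectively. For $1.2\le x<3.83$, they exceed $0.018$ and $-0.011$. Hence $\mathcal D>0$.

Since $\xi\equiv0$ forces $\eta\equiv0$, identity (5.2) places all Floquet multipliers of (5.1) strictly inside the unit circle. A center manifold of the Poincaré map can therefore be chosen inside the synchronous subspace. By the reduction principle, orbital asymptotic stability in that subspace implies the same for (2.1). This proves (b).

### 5.3 Large efflux rate

The first claim of (c) is Proposition 6. Now let $k_2\ge\max\{2K_s,\tau A_0\Gamma\}$, so that $\nu\ge a/2$.

If $\ell\le A_0$, then $\gamma>k_2/(\tau A_0)\ge\Gamma$ and $c\ge K/2$. Hence (4.1) holds with $x_+=Z$, as in §5.1.

If $\ell\ge A_0$, then (4.7) gives $\langle\Xi\rangle\ge a/2$. When $2\gamma\ge A_0$, Lemma 3 gives $\langle\lambda_+\rangle\le0$. Otherwise $\ell>k_2/(\tau\gamma)>2\Gamma>4b^2/a^2$, and Lemma 3 gives $\langle\lambda_+\rangle<a/16$. In either case Proposition 5 applies. Thus (2.2) has the global alternative for every $\rho$.

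We now pass to (2.1). By (4.6) and (4.7), system (5.1) is exponentially stable along $E$ and along every periodic orbit. The reduction principle therefore transfers local stability to (2.1). When $\Theta_*<0$, the stable manifold of $E$ still has codimension two.

By Proposition 6, every $\omega$-limit set $\mathcal L$ of (2.1) lies in the synchronous subspace, and hence in $\mathcal M$. If $\Theta_*\ge0$, then $\mathcal M=\{E\}$ and we are done.

If $\Theta_*<0$, we are in the setting of Proposition 4. We claim that no two distinct points of $\mathcal M$ are ordered in the coordinates $(P,Q,R)$. Indeed, a nonnegative difference of two orbits stays nonnegative in backward time. It satisfies $\sigma\ge0$ and $\sigma'=-\gamma cP-\gamma\sigma\le-\gamma\sigma$, so it is unbounded in backward time unless it vanishes.

It follows that the stable manifold of $E$ meets $\mathcal M$ only at $E$. It also follows, as in Hirsch's construction (cf. [11, §3.3]), that projection along $(1,1,1)$ is bi-Lipschitz on $\mathcal M$. The projection identifies the flow on $\mathcal M$ with part of a planar Lipschitz flow.

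Every nonperiodic orbit in $\mathcal M\setminus\{E\}$ thus spirals to a cycle, and so crosses a transversal at two successive distinct points. The resulting Jordan curve bounds a trapping region that the orbit enters from outside. Such an orbit is not chain recurrent.

An $\omega$-limit set is connected and internally chain recurrent. Hence $\mathcal L$ is either $E$ or one of the finitely many cycles. This completes the proof of Theorem 1. $\square$

## 6. Discussion

We have shown that, at the benchmark parameters of [4], density alone decides whether a synchronous population comes to rest. Outside the Hopf window there is no periodic or other recurrent motion of any amplitude, so neither onset nor quenching is hysteretic. Inside the window the long-time motion is periodic. For any kinetics, a sufficiently large efflux rate extends the global alternative to all initial data and all population sizes.

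Several questions remain open.

- We have not proved that the periodic orbit is unique.
- The benchmark efflux rate is below the constant in Theorem 1(c). For (1.2) we have therefore not excluded asynchronous attractors far from the synchronous subspace.
- Our results concern identical cells in the well-mixed limit. It would be interesting to find a version of (3.2) for the defective cells of [4], or for the finite-diffusivity model of [5].

## Appendix A. A trapping region for the benchmark parameters

We apply successive cuts to $\mathcal P_0$. By (2.4),

$$
(y-nX)'=b+n\ell x-(1+n)gy.
$$

**Step 1.** Since $\tau=1/2$,

$$
(s-k_2x)'=-(\gamma+k_2)(s-k_2x)-k_2(gy+x).
$$

We may therefore impose $s<k_2x$ for every $\ell$. This gives $x<X<Nx$, where $N=(1+\ell)/2$.

If $y<Y$ on a trap, then $z\ge Y+Nx_*$ implies $x>x_*$ and $z'<0$. We may then also impose $z<Y+Nx_*$. With $Y=b/a$, this gives $x<6.38$ for $\ell\ge1.55$.

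From now on $\ell\le1.55$, so that $N\le1.275$, $\gamma>9.139$ and $c>1.963$.

**Step 2.** We make three cuts in order.

- On $y-4X\ge1.6$ we have $y>1.6+4x$. Hence $(y-4X)'<-0.305+3.5x-8x^2-20x^3$, whose maximum for $x\ge0$ is below $-0.02$.
- On $y-X\ge2.6$ we now have $X>1/3$, $y>2.933$ and $x>0.2614$. Hence $(y-X)'<0.775+1.55x-5.866\,g<0$.
- On $y\ge3.05$ we now have $X>0.45$ and $x>0.3529$. Hence $gy>0.79>b$, and $y'<0$.

Thus $y<3.05$. By Step 1 we may impose $z<3.83$, and also $z<3.75$ when $\ell\ge1.25$.

**Step 3.** We have $xy<3.83^2/4<3.67$, so that $1.6\,gy<0.66+5.88x$. On $s-1.6x\le-0.07$,

$$
\begin{aligned}
(s-1.6x)'&=-(\gamma+1.6)(s-1.6x)+\big[\gamma(c-1.6)+1.6(K-1.6)\big]x-1.6\,gy\\
&>0.75+6.37x-1.6\,gy>0.
\end{aligned}
$$

We therefore impose $s>1.6x-0.07$.

Let $x_+^2=k_2(\gamma-2)/K-a$, so that $K(a+x_+^2)=\gamma c$. By the last cut, $x<x_+$ follows from

$$
X<\Omega=(1+1.6/\gamma)\,x_+-0.07/\gamma.
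$$

The function $\Omega$ increases with $\gamma$, and so decreases with $\ell$. At $\ell=1.25$, $1.45$ and $1.55$ it exceeds $3.86$, $2.89$ and $2.61$, respectively. The case $\ell\le1.25$ is therefore covered by $X<z<3.83$.

**Step 4.** For the remaining two ranges we use the following constants.

| range of $\ell$ | $n$ | $x_0$ | $I(x)$ | $X_1$ |
|---|---|---|---|---|
| $[1.25,\,1.45]$ | $0.25$ | $0.897$ | $6.25x-3.1$ | $2.89$ |
| $[1.45,\,1.55]$ | $0.4$ | $0.862$ | $5.075x-1.937$ | $2.61$ |

On $z+nX\ge3.75+1.1n$ we have $X>1.1$, $x>1.1/N>x_0$ and $y<3.75-\max(x,1.1)$. Moreover,

$$
(z+nX)'\le n\,[\,gy-I(x)\,].
$$

The convex function $2.65\,g-I$ is negative at $x_0$ and at $1.1$, and hence between them. For $x\ge1.1$, the function $(3.75-x)g$ has slope below $4.56$, which is less than the slope of $I$. Thus $gy<I(x)$ throughout, and we may impose $z+nX<3.75+1.1n$.

Finally, consider the set $X\ge X_1$. There $\sqrt a<x<X$, so $\psi(x)>\psi(X)$. Let $\ell_-$ be the left endpoint of the range. The function $(1+n)X+\ell_-\psi(X)$ increases for $X\ge X_1$. At $X_1$ it exceeds $4.038$ in the first range and $4.198$ in the second, while $3.75+1.1n$ equals $4.025$ and $4.19$, respectively. Therefore

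$$
y<3.75+1.1n-(1+n)X<\ell\psi(x),
$$

and so $X'=g\,(y-\ell\psi(x))<0$. This last cut gives $X<X_1<\Omega$, as required.
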